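\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\morph}[1]{\langle #1 \rangle}

\title{Morphing Planar Graph Drawings Optimally and Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that any two planar straight-line drawings
of an $n$-vertex plane graph are joined by a planar morph with $O(n)$
unidirectional steps. For a connected graph, both drawings are extended, without
moving any vertex, to drawings of one $3$-connected graph of linear size. They
are then carried to the Tutte drawing of that graph by resetting the barycentric
weights of one vertex per step. Disconnected graphs need one more intermediate
drawing. The proof uses no contractions, no compatible triangulations, and no
theorem on convex drawings.
\end{abstract}

\section{Introduction}\label{se:introduction}

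A \emph{planar morph} deforms one planar straight-line drawing of a graph into
another without ever creating a crossing. Its complexity is measured by its
number of \emph{steps}, where in a step every vertex travels along a segment at
constant speed. A step is \emph{unidirectional} if these segments are
parallel~\cite{bhl}.

Planar morphs were shown to exist by Cairns~\cite{cairns} for triangulations and
by Thomassen~\cite{thomassen} in general, with exponentially many steps.
Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Roselli~\cite{source}
proved that $O(n)$ unidirectional steps suffice for a connected $n$-vertex plane
graph, and that $\Omega(n)$ steps may be needed. Their algorithm contracts
vertices of low degree, prepares each contraction with a convex drawing theorem
of Hong and Nagamochi~\cite{hn}, and then perturbs the contracted motion into a
true morph. Alamdari \emph{et al.}~\cite{journal} extended the bound to
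disconnected graphs.

The work closest to ours is by Erickson and Lin~\cite{el}, who removed the
contractions for $3$-connected graphs with a fixed convex outer face. Following
Floater and Gotsman~\cite{fg}, they encode a drawing by barycentric weights. They
change the weights one edge at a time, which gives unidirectional steps (see
also~\cite{celp}), and they get rid of auxiliary edges by giving them weight zero.
Planarity comes from Floater's version~\cite{floater} of Tutte's
theorem~\cite{tutte}. The simplest proof that we know for arbitrary plane graphs
combines their algorithm with the reduction to triangulations
in~\cite[Section~4]{journal}. That reduction is a second morphing algorithm: it
inserts edges one by one, makes room for each by building a gadget,
retriangulating, and convexifying a quadrilateral, and then joins the components
in a separate phase. Some morphing is unavoidable there, since triangulating two
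given drawings in the same way may take $\Omega(n^2)$ new vertices~\cite{ass}.

In this paper we prove the upper bound, for all plane graphs, with no such
reduction. The proof rests on two observations. First, although a common
triangulation is expensive, a common \emph{$3$-connected} supergraph is cheap: it
is enough to line each face with a thin ring. This single static construction
disposes of all cut vertices and separation pairs. Second, changing \emph{all} the
weights at one vertex still gives a single unidirectional step. Hence each drawing
of a $3$-connected graph with a fixed outer triangle reaches the Tutte drawing in
one pass over the vertices. This gives $2n-6$ steps for such graphs, where the
bound in~\cite{el} is $4.5n-15$. Moreover, as we always start from a planar
drawing, we do not have to quote the theorem of Tutte and Floater. We only need
that no triangle collapses, and we prove this directly.

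Several ingredients are borrowed. The use of weights follows~\cite{fg,el}.
Lemmata~\ref{le:maximum} and~\ref{le:noncollinear} adapt the maximum principle and
the $K_{3,3}$ argument from the usual proofs of Tutte's theorem (see,
e.g.,~\cite{spielman}); a proof by deformation appears in~\cite{cpv}, and a version
for directed graphs in~\cite{haas}. Our rings are a variant of the
$\varepsilon$-fattenings that Aloupis \emph{et al.}~\cite{aloupis} use to route
paths between components. For disconnected graphs we also use the idea of Brass
\emph{et al.}~\cite{brass} of realizing one order by $x$-coordinates and another
by $y$-coordinates, which was applied to whole components in~\cite{fhk}.

Section~\ref{se:preliminaries} sets up the terminology and studies weights.
Section~\ref{se:algorithm} contains the algorithm. Section~\ref{se:lower} recalls
the matching lower bound, and Section~\ref{se:conclusions} concludes.

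\section{Preliminaries}\label{se:preliminaries}

\subsection{Drawings and Embeddings}

Graphs are simple, and \emph{drawing} means planar straight-line drawing. Two
drawings of a connected graph represent the same \emph{plane graph} if they have
the same circular order of edges at each vertex and the same outer face. For a
disconnected graph we require this of each component, and we also require that
each component lies in the same face of every other component in both drawings. A
\emph{corner} is the angle between two edges that are consecutive around a vertex.
A vertex of degree $0$ or $1$ has one corner, of size $2\pi$.

Fix a triangle $z_1z_2z_3$, the \emph{frame}, that contains the input drawings in
its interior. A plane graph is \emph{framed} if its outer face is bounded by the
cycle $z_1z_2z_3$. These three vertices always keep their positions; the other
vertices, and the bounded faces, are \emph{internal}. A \emph{triangulation} is a
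framed plane graph whose faces are all triangles.

We use four textbook facts. Every drawing of a framed graph can be completed to a
drawing of a triangulation by adding edges. A planar graph with $n$ vertices has
fewer than $3n$ edges. A planar graph has no $K_{3,3}$ minor. In a $3$-connected
graph, any two sets of three vertices are joined by three vertex-disjoint,
possibly trivial, paths (Menger's theorem).

\subsection{Morphing}

The \emph{linear morph} $\morph{p,q}$ between two placements $p$ and $q$ of the
vertices consists of the placements $(1-t)p+tq$, for $0\le t\le 1$. It is a
\emph{step} if all of them are drawings, and it is \emph{unidirectional} if the
vectors $q(u)-p(u)$ are all multiples of one vector. A \emph{morph} is a sequence
of steps, each starting where the previous one ends. Morphs can be reversed, and
a morph of a graph restricts to a morph of any subgraph.

\begin{lemma}\label{le:planar}
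Start from a drawing of a triangulation and move the internal vertices
continuously, for $0\le t\le 1$, so that the three vertices of a face are never
collinear. Then the placement is a drawing at all times.
\end{lemma}
\begin{proof}
By compactness, all altitudes of all faces stay above some $\delta>0$. As long as
the placement is a drawing, a segment from a vertex $v$ to an edge not incident to
$v$ meets the side opposite to $v$ in some internal face at $v$. So $v$ is at
distance at least $\delta$ from that edge. Planarity is an open condition, hence
if it fails, then it fails at a first time. By continuity the distance bound still
holds at that time, so the failure is a proper crossing of two edges. But such a
crossing would be present slightly earlier.\qed
\end{proof}

\subsection{Weights and Equilibria}\label{se:weights}

In this subsection $H$ is a framed $3$-connected plane graph, and $T$ is a
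triangulation obtained by adding edges to $H$. A \emph{weighting} $w$ assigns a
number $w_{vu}\ge0$ to each internal vertex $v$ and each neighbor $u$ of $v$ in
$T$, with $w_{vu}>0$ whenever $vu$ is an edge of $H$. We do not ask that
$w_{vu}=w_{uv}$. For a function $h$ from the vertices to $\mathbb R$ or
$\mathbb R^2$, put
\[
  L^w_v h=\sum_u w_{vu}\,\bigl(h(u)-h(v)\bigr).
\]
We call $h$ \emph{harmonic} if $L^w_vh=0$ for every internal vertex $v$. For a real
harmonic function $h$, the definition gives:
\begin{quote}
$(*)$ If an internal vertex $v$ has a neighbor in $H$ whose value differs from
$h(v)$, then $v$ has in $T$ both a neighbor of larger value and a neighbor of
smaller value.
\end{quote}

\begin{lemma}\label{le:maximum}
Let $h$ be a real harmonic function. Each of the sets $V^+=\{v:h(v)>0\}$ and
$V^-=\{v:h(v)<0\}$ either is empty or induces a connected subgraph of $T$ that
contains a frame vertex.
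\end{lemma}
\begin{proof}
Suppose that a component $K$ of $T[V^+]$ contains no frame vertex. Let $M$ be the
set of vertices of $K$ at which $h$ attains its maximum over $K$. No vertex of $M$
has a neighbor of larger value. By $(*)$, all its neighbors in $H$ have the same
value, and so belong to $M$. As $H$ is connected, $M$ contains the frame, a
contradiction. Thus every component contains a frame vertex, and the frame
vertices are pairwise adjacent. For $V^-$, consider $-h$.\qed
\end{proof}

In particular, a harmonic function that is zero on the frame is zero everywhere.
The square linear system in the values at the internal vertices is therefore
nonsingular: \emph{the values of $h$ on the frame and the values $L^w_vh$ can be
prescribed arbitrarily, and they determine $h$.} The \emph{equilibrium} $p^w$ is
the unique harmonic placement that puts $z_1,z_2,z_3$ at their fixed positions.

\begin{lemma}\label{le:noncollinear}
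For every weighting $w$, no face of $T$ has collinear vertices in $p^w$.
\end{lemma}
\begin{proof}
Suppose that the vertices of a face $abc$ lie on a line. Composing $p^w$ with a
nonconstant affine function that vanishes on this line gives a real harmonic
function $h$. It is zero at $a,b,c$ and nonzero at some frame vertex $z$.

Take three disjoint paths in $H$ from $\{a,b,c\}$ to $\{z_1,z_2,z_3\}$; each
contains exactly one frame vertex, namely its last one. For $i=1,2,3$, let $Q_i$ be
the longest initial part of the $i$-th path on which $h=0$, and let $q_i$ be the
last vertex of $Q_i$. If $q_i$ is internal, then $h$ is nonzero at the next vertex
of the path, so by $(*)$ the vertex $q_i$ has neighbors in both $V^+$ and $V^-$.
This case occurs on the path that ends at $z$. Hence $V^+$ and $V^-$ are nonempty,
and by Lemma~\ref{le:maximum} each is connected and contains a frame vertex. It
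follows that $q_i$ has neighbors in both sets also when it is a frame vertex.

Add to the plane graph $T$ a vertex $x$ in the face $abc$, adjacent to $a,b,c$. The
result is planar, yet $Q_1,Q_2,Q_3$ and $V^+,V^-,\{x\}$ are the branch sets of a
$K_{3,3}$ minor.\qed
\end{proof}

\section{A Morphing Algorithm}\label{se:algorithm}

The algorithm has two subroutines. The {\sc reweighter} morphs framed $3$-connected
graphs (Section~\ref{se:reweighter}), and the {\sc ring builder} makes a framed
connected graph $3$-connected (Section~\ref{se:rings}). We put them together in
Section~\ref{se:together}, which proves the theorem of~\cite{source}.
Section~\ref{se:disconnected} adds the disconnected case.

\subsection{Reweighter}\label{se:reweighter}

\begin{lemma}\label{le:step}
Let $H$ and $T$ be as in Section~\ref{se:weights}, and let $w$ and $w'$ be
weightings that differ only in the weights $w_{vu}$ of one vertex $v$. If $p^w$ is
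a drawing of $T$, then $\morph{p^w,p^{w'}}$ is a unidirectional step.
\end{lemma}
\begin{proof}
Let $g$ be the real function that is zero on the frame and satisfies $L^w_vg=1$ and
$L^w_ug=0$ for all internal $u\ne v$. For $0\le t\le1$, consider the weighting
$w(t)=(1-t)w+tw'$. The number $c(t)=L^{w(t)}_vg$ is not zero, as otherwise $g$ would
be harmonic for $w(t)$ and would vanish everywhere. Let
$\vec d=L^{w'}_vp^w\in\mathbb R^2$, so that $L^{w(t)}_vp^w=t\,\vec d$. Then, for
every vertex $u$,
\[
  p^{w(t)}(u)=p^w(u)-\frac{t}{c(t)}\;g(u)\,\vec d .
\]
Indeed, the right-hand side agrees with $p^w$ on the frame, it satisfies the
unchanged equations at the internal vertices other than $v$, and applying
$L^{w(t)}_v$ to it gives $t\vec d-t\vec d=0$.

Setting $t=1$ shows that $\morph{p^w,p^{w'}}$ is unidirectional. Further, $t/c(t)$
is continuous and so takes every value between $0$ and $1/c(1)$. Hence every
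placement in this linear morph is an equilibrium $p^{w(t)}$, and
Lemmata~\ref{le:noncollinear} and~\ref{le:planar} show that it is a drawing.\qed
\end{proof}

\begin{lemma}\label{le:triconnected}
Any two drawings of a framed $3$-connected plane graph $H$ with $n$ vertices are
joined by a morph with at most $2(n-3)$ unidirectional steps.
\end{lemma}
\begin{proof}
Complete the first drawing to a drawing of a triangulation $T$. Each internal
vertex lies in the interior of the convex hull of its neighbors in $T$, so it is a
convex combination of them with all coefficients positive. These coefficients form
a weighting whose equilibrium is the given drawing.

Visit the internal vertices $v$ one by one, and reset $w_{vu}$ to $1$ if $vu$ is an
edge of $H$ and to $0$ otherwise. By Lemma~\ref{le:step}, each visit is one
unidirectional step. After $n-3$ visits we reach the unique placement in which
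every internal vertex is the average of its neighbors in $H$. This placement, the
Tutte drawing of $H$, depends neither on the initial drawing nor on $T$. Do the
same for the second drawing, with its own triangulation, and reverse that
morph.\qed
\end{proof}

\subsection{Ring Builder}\label{se:rings}

Let $G$ be a framed connected plane graph with $n$ vertices. For each internal face
$f$, walk once around its boundary. At each corner create two new vertices, and
join both to the vertex of the corner by edges, called \emph{spokes}. Then join the
new vertices of $f$, in the order of their creation, into a cycle inside $f$,
called the \emph{ring} of $f$. Denote the resulting plane graph by $G^\circ$.

Between the boundary of $f$ and its ring, $G^\circ$ has one triangle for each corner
and one quadrilateral for each side of an edge. We call these faces \emph{cells}.
Since $G$ has fewer than $6n$ corners, $G^\circ$ has fewer than $13n$ vertices.

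\begin{lemma}\label{le:rings}
Every drawing of $G$ extends to a drawing of $G^\circ$, and $G^\circ$ is
$3$-connected.
\end{lemma}
\begin{proof}
Split each corner of an internal face by two rays into three angles smaller than
$\pi$, for instance equal ones. Draw the two spokes along these rays, with a small
length $\varepsilon$. A quadrilateral cell then has a fixed base, fixed base angles
in $(0,\pi)$, and two legs of length $\varepsilon$. So, for small $\varepsilon$,
all cells are strictly convex and lie within the frame.

The rays along the edges and spokes at a vertex $v$ of $G$ cut the plane into
sectors. By convexity, each cell at $v$ lies in its own sector. Hence two cells at
$v$ meet only in $v$ or in a common side. Two cells that share no vertex of $G$ lie
within distance $\varepsilon$ of disjoint vertices or edges of $G$, so they are
disjoint for small $\varepsilon$. As every edge of $G^\circ$ is a side of a cell, we
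have a drawing of $G^\circ$.

For a vertex $v$ of $G$, take the faces of $G^\circ$ at $v$, that is, its cells and
possibly the outer triangle. Their sides not incident to $v$ form a closed walk
$C_v$ through all neighbors of $v$. This walk is a cycle, since its vertices lie in
pairwise different directions from $v$.

Suppose that $S$ is an inclusion-minimal set whose removal disconnects $G^\circ$,
and that $|S|\le2$. By minimality, each vertex of $S$ has neighbors in two
components of $G^\circ-S$. This is impossible for a vertex $v$ of $G$, because the
cycle $C_v$ loses at most one vertex and stays connected. So $S$ consists of ring
vertices. But then the connected graph $G$ survives, and every surviving ring
vertex is attached to it by a spoke, a contradiction.\qed
\end{proof}

The plane graph $G^\circ$ depends on $G$ only, and not on a drawing. Applying
Lemma~\ref{le:triconnected} to it gives the following.

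\begin{lemma}\label{le:framed}
Any two drawings of a framed connected plane graph with $n$ vertices are joined by
a morph with fewer than $26n$ unidirectional steps.
\end{lemma}

\subsection{The Algorithm}\label{se:together}

Let $\Gamma_s$ and $\Gamma_t$ be drawings of a connected plane graph $G$ with $n$
vertices. It only remains to tie $G$ to the frame. Add the frame to both drawings,
and choose a corner of the outer face of $G$.

In each drawing, join this corner to $z_1$ by a new path with $O(n)$ edges, as
follows. Triangulate the region between $G$ and the frame. This region is
connected, so there is a sequence of distinct triangles that leads, across added
edges, from a triangle in the chosen corner to a triangle at $z_1$. Route the path
through the centroids of these triangles and the midpoints of the crossed edges,
and discard the triangulation.

Subdivide the path with fewer edges until both have the same number. We now have two
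drawings of the same framed connected plane graph with $O(n)$ vertices. Apply
Lemma~\ref{le:framed}, and restrict the morph to $G$. Every operation is effective:
$\varepsilon$ can be found by repeated halving, and each step is computed by
solving a linear system. We have proved:

\begin{theorem}\label{th:connected}
Given two planar straight-line drawings of a connected $n$-vertex plane graph, one
can construct a planar morph between them with $O(n)$ unidirectional steps.
\end{theorem}

\subsection{Disconnected Graphs}\label{se:disconnected}

Two drawings of a disconnected graph need not have a common connected extension of
linear size~\cite{aloupis}. We therefore connect each drawing in its own way, and
then construct a third drawing that accommodates both choices.

\begin{theorem}\label{th:main}
Given two planar straight-line drawings $\Gamma_s$ and $\Gamma_t$ of any $n$-vertex
plane graph $G$, one can construct a planar morph between them with $O(n)$
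unidirectional steps.
\end{theorem}
\begin{proof}
Add the frame to $G$ as a further component. Each internal face $f$ is surrounded
by one component; call the other components on its boundary the \emph{islands} of
$f$. Every component except the frame is an island of exactly one face.

Mark one corner of $f$ on the surrounding component, and let $o_f$ be its vertex.
For each island $C$ of $f$, choose a vertex $r_C$ that minimizes $x+y$ over $C$ in
$\Gamma_t$. One corner at $r_C$ contains both directions $(-1,0)$ and $(0,-1)$ in
$\Gamma_t$. It belongs to $f$, and we mark it too.

A \emph{comb} in $f$ consists of a path, the \emph{spine}, that starts in the marked
corner at $o_f$ and continues through new vertices, and of one edge per island, its
\emph{tooth}, from a new spine vertex into the marked corner of the island.
Different teeth start at different vertices. In a \emph{left} comb all teeth leave
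the spine on its left, and in a \emph{right} comb on its right.

\smallskip\noindent\emph{Connecting the two drawings.}
From a triangulation of $\Gamma_s$ take a minimal set of edges that makes $G$
connected. These edges are bridges, so they split no face. Build the rings by
Lemma~\ref{le:rings}. Then delete the temporary edges and all the spokes, except for
one spoke in each marked corner. In each internal face $f$, follow the spoke from
$o_f$, go clockwise around the ring, and delete the edge that would close it. The
spokes lie outside the ring, so we get a left comb. Thus $\Gamma_s$ extends to a
drawing of a framed connected plane graph $G_s$ with $O(n)$ vertices, consisting of
$G$ and a left comb in each internal face. Going counterclockwise, we likewise
extend $\Gamma_t$ by right combs to a drawing of a graph $G_t$.

\smallskip\noindent\emph{A drawing of $G$ that extends to both $G_s$ and $G_t$.}
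We draw the components from the outside in, starting with the frame. Suppose that
the component surrounding $f$ has been drawn. Let $o_f,a_1,a_2,\dots$ and
$o_f,b_1,b_2,\dots$ be the spines of $f$ in $G_s$ and $G_t$, and let the teeth of an
island $C$ start at $a_{i(C)}$ and $b_{j(C)}$. In an auxiliary plane, put
\[
  o_f=(0,0),\qquad a_i=(i,0),\qquad b_j=(0,j),\qquad r_C=\bigl(i(C),j(C)\bigr).
\]
Draw each island $C$ as a translated copy of its drawing in $\Gamma_t$, scaled to
diameter less than $1/2$. The teeth of the first comb go vertically up, on the left
of their spine. Those of the second comb go horizontally, on the right of theirs.

The numbers $i(C)$ are distinct positive integers, and so are the numbers $j(C)$.
Hence the islands are disjoint, they avoid the spines, and each tooth avoids the
other islands. By the choice of $r_C$, a tooth meets its own island only at $r_C$,
and it arrives in the marked corner. So each comb, taken with the islands, is drawn
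without crossings and with the correct embedding. The two combs may cross each
other, but they are never used together.

The picture is bounded and lies in the first quadrant. Map it, by an
orientation-preserving affine map, into a small triangle that has a vertex at $o_f$
and otherwise lies inside $f$, in the marked corner. Then continue with the faces
surrounded by the islands.

\smallskip
The result is a drawing $\Phi$ of $G$ that extends to a drawing of $G_s$ and also to
a drawing of $G_t$. Lemma~\ref{le:framed}, applied to $G_s$, morphs $\Gamma_s$ into
$\Phi$. Applied to $G_t$, it morphs $\Phi$ into $\Gamma_t$.\qed
\end{proof}

\section{A Lower Bound}\label{se:lower}

For completeness we recall why the bound is optimal. The argument is that
of~\cite{source}, with a square spiral in place of a triangular one.

\begin{theorem}[Angelini et al.~\cite{source}]
For $n\ge3$, the $n$-vertex path has two drawings such that every morph between
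them, unidirectional or not, has more than $(n-2)/4$ steps.
\end{theorem}
\begin{proof}
The first drawing is straight. In the second, the $i$-th edge has length $i$ and
the path turns left by $\pi/2$ at each inner vertex. During a morph with $k$ steps,
follow the direction angle $\theta_i$ of the $i$-th edge continuously, starting with
$\theta_i=0$ for all $i$. In one step the vector of an edge moves along a segment
that misses the origin, so $\theta_i$ changes by less than $\pi$. Consecutive edges
never overlap, so $|\theta_{i+1}-\theta_i|<\pi$ throughout. At the end, therefore,
$\theta_{i+1}-\theta_i$ is exactly $\pi/2$, and
$(n-2)\pi/2=\theta_{n-1}-\theta_1<2k\pi$.\qed
\end{proof}

\section{Conclusions}\label{se:conclusions}

The linear bound on planar morphs follows from a static augmentation by rings and
from the fact that reweighting one vertex is one unidirectional step. We have not
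tried to optimize the constant lost in the augmentation, and it would be
interesting to know the best constant for connected graphs. Thin rings and Tutte
drawings can both produce very small distances, so our proof does not address the
question, raised in~\cite{source}, of morphs with good resolution and small area.

\end{document}
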